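\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\oQ}{\overline{Q}}

\begin{document}
\title{On the Calabi-Yau property of deformed preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey and Kimura proved that every deformed preprojective algebra of a connected non-Dynkin quiver is 2-Calabi-Yau. We give a short proof which uses only linear algebra and treats all such quivers, all weights and all fields at once. It rests on one inequality: in the undeformed algebra, multiplication by the arrows cannot decrease the dimension of a homogeneous subspace, provided that the vertices are weighted by a Perron-Frobenius eigenvector. The Koszul and PBW properties, which were the starting point of the original proof, are obtained as corollaries.
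\end{abstract}
\maketitle

\section{Introduction}

Crawley-Boevey and Holland \cite{CBH} defined deformed preprojective algebras in their work on Kleinian singularities. The first main theorem of Crawley-Boevey and Kimura \cite{CBK} says that outside Dynkin type these algebras are 2-Calabi-Yau, and it is what allows the tilting theory in that paper to be applied to them. Our purpose is to give an elementary proof of this theorem.

We follow the notation of \cite{CBK}. Fix a field $K$ and a finite quiver $Q$ with vertex set $I$; loops and multiple arrows are allowed. An arrow $a$ runs from $t(a)$ to $h(a)$, and paths are composed so that $a=e_{h(a)}ae_{t(a)}$, where $e_i$ is the trivial path at $i$. The \emph{double} $\oQ$ has, besides each arrow $a$ of $Q$, an arrow $a^*$ in the opposite direction, and for these we put $a^{**}=a$, $\ep(a)=1$ and $\ep(a^*)=-1$. Sums indexed by $a$ are always over arrows of $\oQ$. The \emph{deformed preprojective algebra} of weight $\la\in K^I$ is
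\[
\Pi^\la(Q)=K\oQ/(\rho_\la),
\qquad
\rho=\sum_a\ep(a)aa^*,
\qquad
\rho_\la=\rho-\sum_{i\in I}\la_ie_i.
\]

For a bimodule $P$ over an algebra $A$, let $P^\vee=\Hom_{AA}(P,A\otimes_KA)$ be the space of bimodule maps to $A\otimes_KA$ with its outer structure. This is again a bimodule: if $\phi(p)=\sum u\otimes v$, then $(x\phi y)(p)=\sum uy\otimes xv$. Following \cite{Gin}, we call $A$ \emph{2-Calabi-Yau} if it has a finite resolution by finitely generated projective bimodules and $\RHom_{AA}(A,A\otimes_KA)\cong A[-2]$ in the derived category of bimodules.

\begin{thm}[{\cite[Theorem 1.1]{CBK}}]\label{thm-main}
Let $Q$ be connected and not of Dynkin type. Then for every field $K$ and every $\la\in K^I$, the algebra $\Pi^\la(Q)$ is 2-Calabi-Yau.
\end{thm}

The proof is completed in section~\ref{sec-dual}. The only results that we quote are the Perron-Frobenius theorem and the characterization of Dynkin quivers by their quadratic form.

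There is a standard self-dual complex of projective bimodules for $\Pi^\la(Q)$, and the difficulty is to show that it is exact. In \cite{CBK} this is deduced from the Koszul property and Hilbert series of $\Pi^0(Q)$, due in this generality to Etingof and Eu \cite{EE}, together with the PBW theorem of \cite{HVOZ}. Kaplan and Schedler \cite[end of section 1]{KS} replace the PBW theorem by a triangular change of basis in a free product, but they also take the undeformed case as known. That case is substantial. The argument of \cite{EE} settles extended Dynkin quivers using the McKay correspondence and, in positive characteristic, the theorem that their preprojective algebras are prime noetherian of Gelfand-Kirillov dimension two; it then reaches other quivers through partial preprojective algebras and free products. Hubery \cite{Hub} has given a more recent treatment of undeformed preprojective algebras, valid for more general hereditary algebras, which is based on Auslander-Reiten theory and a graded version of it.

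We replace this input by the following inequality, whose proof in section~\ref{sec-exp} takes one paragraph. Grade $\Pi^0(Q)$ by path length, and let $V$ be the span of the arrows of $\oQ$.

\begin{pro}\label{pro-exp}
Let $Q$ be connected and not of Dynkin type. There are real numbers $w_i>0$ $(i\in I)$ such that
\[
\sum_{i\in I}w_i\dim e_iVU\ \ge\ \sum_{i\in I}w_i\dim e_iU
\]
for every $n$ and every subspace $U\subseteq\Pi^0(Q)_n$ which is closed under left multiplication by the $e_i$.
\end{pro}

When $U$ is the whole of $\Pi^0(Q)_n$, this is a Golod-Shafarevich estimate, compare \cite[section 2.3]{EE}. The point is that the same count can be made for \emph{every} $U$, and it then shows that $\Pi^0(Q)$ has zero socle. The count is akin to the one showing that reflection functors preserve stability, see \cite{SY}, and Perron-Frobenius vectors are a familiar tool for preprojective modules, see \cite{PT}. We do not know an earlier source for this way of proving that the socle vanishes.

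The remaining steps are adaptations of known ideas, and we prove them in full. The link between the socle and the Calabi-Yau property in the graded case appears in \cite[Lemma 7.6]{RR}. The normal form in section~\ref{sec-nf} is a one-sided version of the free product property of \cite{Ani,KS}, and the triangularity argument which extends it to all $\la$ is that of \cite{KS}. In section~\ref{sec-res} we turn the normal form into a contracting homotopy, in the manner usual for reduction systems, see for example \cite{CS}. The complex itself and its self-duality are as in \cite[section 2.2]{CBK}.

The argument also recovers the two properties on which the original proof depends. Let $C$ be the adjacency matrix of $\oQ$, so that $C_{ij}$ counts the arrows from $j$ to $i$.

\begin{cor}[\cite{CBK,EE}]\label{cor-pbw}
Let $Q$ be connected and not of Dynkin type.
\begin{enumerate}
\item For the filtration by path length, the natural map $\Pi^0(Q)\to\gr\Pi^\la(Q)$ is an isomorphism.
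\item The algebra $\Pi^0(Q)$ is Koszul, with matrix Hilbert series $(1-Ct+t^2)^{-1}$.
\end{enumerate}
\end{cor}

\section{Expansion and normal forms}

From now on $Q$ is connected and not of Dynkin type. Let $F=K\oQ=\bigoplus_{n\ge0}F_n$, graded by path length, and put $S=F_0$, so that $V=F_1$. Unadorned tensor products are over $S$. Note that $\rho_\la$ commutes with $S$, that multiplication identifies $V\otimes F_n$ with $F_{n+1}$, and that
\begin{equation}\label{eq-VX}
V\otimes X=\bigoplus_a a\otimes e_{t(a)}X
\end{equation}
for any left $S$-module $X$. We write $J=F\rho F$ and $\La=F/J=\Pi^0(Q)$. Components of negative degree are zero.

\subsection{The expansion inequality}\label{sec-exp}

\begin{lem}\label{lem-pf}
There are real numbers $w_i>0$ such that $\sum_{t(a)=i}w_{h(a)}\ge2w_i$ for all $i\in I$.
\end{lem}

\begin{proof}
A connected quiver is Dynkin if and only if the symmetric matrix $2-C$ is positive definite. Hence the spectral radius $r$ of $C$ is at least $2$. As $Q$ is connected, the nonnegative matrix $C$ is irreducible, so by the Perron-Frobenius theorem there is a vector $w$ with strictly positive entries and $Cw=rw$. The sum in the statement is $rw_i$.
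\end{proof}

For a finite-dimensional left $S$-module $X$, put $|X|=\sum_iw_i\dim e_iX$. This is additive on short exact sequences and is positive unless $X=0$. By \eqref{eq-VX} and the lemma,
\begin{equation}\label{eq-double}
|V\otimes X|=\sum_aw_{h(a)}\dim e_{t(a)}X\ \ge\ 2|X|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro-exp}]
We show that $|VU|\ge|U|$ for all left $S$-submodules $U\subseteq\La_n$, by induction on $n$, starting from the trivial case $n=-1$. Let $n\ge0$. We have $V\otimes\La_n=F_{n+1}/VJ_n$ and $J_{n+1}=VJ_n+\rho F_{n-1}$, so there is an exact sequence of left $S$-modules
\[
\La_{n-1}\xrightarrow{\ \mu\ }V\otimes\La_n\longrightarrow\La_{n+1},
\qquad
\mu(y)=\sum_a\ep(a)\,a\otimes a^*y,
\]
in which the second map is multiplication. By \eqref{eq-VX}, the element $\mu(y)$ lies in $V\otimes U$ if and only if $y$ lies in the $S$-submodule
\[
Y=\{y\in\La_{n-1}\mid Vy\subseteq U\}.
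\]
Thus the surjection $V\otimes U\to VU$ has kernel $\mu(Y)$. The inductive hypothesis, applied to $Y$, gives $|\mu(Y)|\le|Y|\le|VY|\le|U|$. Therefore, by \eqref{eq-double},
\[
|VU|=|V\otimes U|-|\mu(Y)|\ \ge\ 2|U|-|U|=|U|.\qedhere
\]
\end{proof}

Taking $U$ to be the $S$-submodule generated by a single element, we obtain:
\begin{equation}\label{eq-socle}
\text{if $v\in F$ is homogeneous and $Vv\subseteq J$, then $v\in J$.}
\end{equation}
This is all that will be used about $Q$ in the rest of the proof.

\subsection{Normal forms}\label{sec-nf}

Choose a complement to $e_iJ_ne_j$ in each $e_iF_ne_j$, and let $N$ be the sum of these complements. Then $N$ is a graded $S$-subbimodule of $F$, independent of $\la$, and $F=N\oplus J$.

\begin{pro}\label{pro-nf}
For every $\la\in K^I$, the map
\[
\Phi_\la:N\oplus(F\otimes N)\to F,
\qquad
(p,\,u\otimes v)\mapsto p+u\rho_\la v,
\]
is bijective, and it sends $F\otimes N$ onto the two-sided ideal $F\rho_\la F$.
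\end{pro}

\begin{proof}
Grade the domain by giving $u\otimes v$ the degree $\deg u+\deg v+2$, so that $\Phi_0$ preserves degrees. We shall twice use the evident inclusion
\begin{equation}\label{eq-absorb}
F\rho_\la\,(N+F\rho_\la N)\subseteq F\rho_\la N.
\end{equation}

If $F_k\subseteq N+F\rho N$ for all $k<n$, then $J_n\subseteq\sum_{k\le n-2}F\rho F_k\subseteq F\rho N$ by \eqref{eq-absorb}, and so $F_n\subseteq N+F\rho N$. By induction, $\Phi_0$ is surjective.

Since $N\cap J=0$, injectivity of $\Phi_0$ reduces to that of its restriction $\theta:F\otimes N\to J$. Let $z$ be a homogeneous element of the kernel of $\theta$, and assume inductively that $\theta$ is injective in lower degrees. Sorting paths by their leftmost arrow, write $z=1\otimes v+\sum_aaz_a$ with homogeneous elements $v\in N$ and $z_a\in e_{t(a)}F\otimes N$, the latter of degree one less than $z$. Then
\[
0=\theta(z)=\sum_aa\bigl(\ep(a)a^*v+\theta(z_a)\bigr).
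\]
Each bracket belongs to $e_{t(a)}F$, so each bracket is zero. Hence $Vv\subseteq J$, and \eqref{eq-socle} gives $v\in N\cap J=0$. Now $\theta(z_a)=0$, so $z_a=0$ for all $a$, and $z=0$.

For arbitrary $\la$, the difference $\Phi_\la-\Phi_0$ lowers degrees by two. Thus $\Phi_0^{-1}\Phi_\la$ is the identity plus a locally nilpotent map, and $\Phi_\la$ is bijective. In particular $F=N+F\rho_\la N$, so $F\rho_\la F=F\rho_\la N$ by \eqref{eq-absorb}.
\end{proof}

\section{The 2-Calabi-Yau property}

Fix $\la$ and put $\Pi=\Pi^\la(Q)$. Elements of $F$ act on $\Pi$-bimodules through their images in $\Pi$.

\subsection{The projective resolution}\label{sec-res}

Consider the finitely generated projective bimodules
\[
P_0=\Pi\otimes\Pi=\bigoplus_{i\in I}\Pi e_i\otimes_Ke_i\Pi,
\qquad
P_1=\Pi\otimes V\otimes\Pi=\bigoplus_a\Pi e_{h(a)}\otimes_Ke_{t(a)}\Pi.
\]
Let $\Delta:F\to P_1$ be the derivation with $\Delta(S)=0$ and $\Delta(a)=1\otimes a\otimes1$ for each arrow $a$. Define bimodule maps
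\begin{equation}\label{eq-cx}
0\to P_0\xrightarrow{\ f\ }P_1\xrightarrow{\ g\ }P_0\xrightarrow{\ m\ }\Pi\to0
\end{equation}
by $m(x\otimes y)=xy$, $g(x\otimes a\otimes y)=xa\otimes y-x\otimes ay$ and
\[
f(x\otimes y)=x\Delta(\rho)y=\sum_a\ep(a)\,(x\otimes a\otimes a^*y+xa\otimes a^*\otimes y).
\]
Clearly $mg=0$. For $u\in F$ we have $g\Delta(u)=u\otimes1-1\otimes u$, since both sides are derivations and they agree on $S$ and $V$. As $\rho$ has the same image in $\Pi$ as an element of $S$, it follows that $gf=0$.

\begin{pro}\label{pro-res}
The complex \eqref{eq-cx} has a contracting homotopy which is left $\Pi$-linear. In particular it is exact.
\end{pro}

\begin{proof}
We use Proposition~\ref{pro-nf} to define two left $S$-linear maps. For $y$ in $F$ or in $\Pi$, let $\widehat y$ be the unique element of $N$ having the same image in $\Pi$. Define $\tau:F\to P_0$ by $\tau(N)=0$ and $\tau(u\rho_\la v)=u\otimes v$ for $u\in F$ and $v\in N$. For all $z\in F$ and all arrows $a$,
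\begin{align}
\Delta(z)&=\Delta(\widehat z\,)+f\tau(z),\label{eq-one}\\
\tau(az)&=\tau(a\widehat z\,)+a\tau(z).\label{eq-two}
\end{align}
Indeed, both identities are trivial for $z\in N$. If $z=u\rho_\la v$ with $v\in N$, then $\widehat z=0$ and $\tau(az)=au\otimes v$, while $\Delta(z)=u\Delta(\rho)v$ because $\rho_\la$ acts as zero on $P_1$.

Now define left $\Pi$-linear maps $s_0:\Pi\to P_0$, $s_1:P_0\to P_1$ and $s_2:P_1\to P_0$ by
\[
s_0(x)=x\otimes1,
\qquad
s_1(x\otimes y)=-x\Delta(\widehat y\,),
\qquad
s_2(x\otimes a\otimes y)=x\tau(a\widehat y\,).
\]
We have $ms_0=\id$, and $gs_1+s_0m=\id$ by the formula for $g\Delta$. Applying \eqref{eq-one} with $z=a\widehat y$ gives
\[
(fs_2+s_1g)(1\otimes a\otimes y)
=f\tau(a\widehat y\,)+\Delta(\widehat{ay})-a\Delta(\widehat y\,)
=\Delta(a\widehat y\,)-a\Delta(\widehat y\,)
=1\otimes a\otimes y.
\]
Applying \eqref{eq-two} with $z=a^*\widehat y$ gives
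\[
s_2f(1\otimes y)
=\sum_a\ep(a)\bigl(\tau(a\,\widehat{a^*y})+a\tau(a^*\widehat y\,)\bigr)
=\tau(\rho\widehat y\,)
=\tau(\rho_\la\widehat y\,)
=1\otimes y,
\]
where the third equality holds since $(\rho-\rho_\la)\widehat y\in SN=N$. By left linearity, $fs_2+s_1g=\id$ and $s_2f=\id$.
\end{proof}

\subsection{Self-duality and proofs of the main results}\label{sec-dual}

\begin{lem}\label{lem-dual}
The complex of bimodules $P_0^\vee\xrightarrow{g^\vee}P_1^\vee\xrightarrow{f^\vee}P_0^\vee$ is isomorphic to $P_0\xrightarrow{f}P_1\xrightarrow{g}P_0$.
\end{lem}

\begin{proof}
Let $\eta_i=e_i\otimes e_i$ and $\eta_a=1\otimes a\otimes1$ be the generators of the summands of $P_0$ and $P_1$, so that
\[
f(\eta_i)=\sum_{h(a)=i}\ep(a)(\eta_aa^*+a\eta_{a^*}),
\qquad
g(\eta_a)=a\eta_{t(a)}-\eta_{h(a)}a.
\]
For a summand $\Pi e_i\otimes_Ke_j\Pi$ with generator $\eta$, let $\eta^\vee$ be the map sending $\eta$ to $e_i\otimes e_j$. Since $(x\eta^\vee y)(\eta)=e_iy\otimes xe_j$, the dual of this summand is a copy of $\Pi e_j\otimes_Ke_i\Pi$ with generator $\eta^\vee$. Hence there are bimodule isomorphisms
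\[
\alpha:P_0^\vee\to P_0,\quad\eta_i^\vee\mapsto\eta_i,
\qquad\qquad
\beta:P_1^\vee\to P_1,\quad\eta_a^\vee\mapsto\ep(a)\eta_{a^*}.
\]
The same formula shows that a term $x\zeta y$ in the image of a generator $\eta$ under a bimodule map contributes the term $y\eta^\vee x$ to the image of $\zeta^\vee$ under the dual map. Thus
\[
g^\vee(\eta_i^\vee)=\sum_{h(a)=i}(\eta_{a^*}^\vee a^*-a\eta_a^\vee),
\qquad
f^\vee(\eta_a^\vee)=\ep(a)(a^*\eta_{h(a)}^\vee-\eta_{t(a)}^\vee a^*).
\]
Therefore $\beta g^\vee=-f\alpha$ and $\alpha f^\vee=g\beta$, and $(-\alpha,\beta,\alpha)$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{pro-res}, the complex $P_0\to P_1\to P_0$ is a resolution of $\Pi$ by finitely generated projective bimodules. So $\RHom_{\Pi\Pi}(\Pi,\Pi\otimes_K\Pi)$ is computed by the dual complex, placed in degrees $0,1,2$; the signs of its differentials do not affect its isomorphism class. By Lemma~\ref{lem-dual} this is the same resolution, now ending in degree $2$, and so it is quasi-isomorphic to $\Pi[-2]$.
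\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-pbw}]
(1) The triangularity in the proof of Proposition~\ref{pro-nf} shows that $\Phi_\la$ restricts to a bijection between the parts of degree at most $n$. So the image of $\bigoplus_{k\le n}F_k$ in $\Pi$ is isomorphic to $\bigoplus_{k\le n}N_k$, and $(\gr\Pi)_n$ has dimension $\dim N_n=\dim\La_n$. The natural map is surjective, since paths span $\gr\Pi$, and hence it is bijective.

(2) Take $\la=0$ and regard $S=\La/\La_{>0}$ as a right $\La$-module. By Proposition~\ref{pro-res}, the complex \eqref{eq-cx} stays exact on applying $S\otimes_\La-$. This gives a linear projective resolution
\[
0\to\La(-2)\to V\otimes\La\to\La\to S\to0,
\]
with $V$ in degree one, so $\La$ is Koszul. Counting dimensions, the matrix $H$ with entries $\sum_n\dim(e_i\La_ne_j)\,t^n$ satisfies $(1-Ct+t^2)H=1$.
\end{proof}

\end{document}
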